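\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Com}{Comment}[section]
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bm}{\boldsymbol{m}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\bw}{\boldsymbol{w}}

\begin{document}

\title[Bilinear identities for multiple orthogonal polynomials]
{The complete list of linear problems for multiple orthogonal polynomials, and extension of bilinear identities}
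\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the identities which are bilinear in a canonical multiple orthogonal polynomial and a moment determinant. The number of measures and the shifts of the multi-index and of the discrete time are arbitrary, and the coefficients are rational in the spectral parameter. We give an explicit basis of these identities modulo those which hold for every matrix. It contains Doliwa's two equations of Paszkowski type and five other families. We also obtain a Toda identity for the polynomials with two spectral parameters. Finally, for arbitrary Christoffel transforms of the measures, we prove that a bilinear identity valid at one explicitly bounded multi-index is valid at all of them.
\end{abstract}
\maketitle

\section{Introduction}

Neighbouring entries of the Pad\'e table are tied together by the identities of Frobenius~\cite{Frobenius,Gragg}. In the language of orthogonal polynomials these identities form the discrete-time Toda lattice and its linear problem. Their analogs for Hermite--Pad\'e approximation were found by Paszkowski~\cite{Paszkowski}, and were interpreted by Doliwa and Siemaszko~\cite{DS} as a reduction of Hirota's discrete Kadomtsev--Petviashvili system~\cite{Hirota}. For multiple orthogonal polynomials~\cite{Aptekarev} the corresponding Toda system is due to Aptekarev, Derevyagin, Miki and Van Assche~\cite{ADMV}. Doliwa~\cite{Doliwa} derived it from determinantal identities, and added a further linear equation and quadratic equations for the polynomials themselves. Non-autonomous and non-commutative versions are given in~\cite{Doliwa-NA,Doliwa-NC}, and formulas for general Christoffel transforms of the measures in~\cite{KV}.

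The equations of~\cite{Doliwa} are of two kinds. Some follow from Sylvester's identity and hold for any matrix in place of the matrix of moments; we call them universal. They belong to the theory of quadratic relations between minors, which has been described in terms of planar matchings~\cite{RS,DKK}. The others use the block Hankel structure, and they single out multiple orthogonal polynomials among the solutions of the Hirota system. Each equation of the second kind has been found by a separate construction. To our knowledge it has not been decided whether there are more.

The aim of this paper is to find all of them. Our main result, Theorem~\ref{th:main}, gives a basis modulo universal identities for the relations which are bilinear in a polynomial and a determinant. No bound is imposed on the shifts or on the number of terms. The list of~\cite{Doliwa} turns out to be incomplete, since five families have to be added to its two. One of the five is the counterpart of an equation known for approximants of type~I~\cite{DS}. We have not met the other four, and three of them contain double sums over the measures. The same method shows that the quadratic Toda equations of~\cite{Doliwa} are the only non-universal ones of their types. Our second result, Theorem~\ref{th:ext}, allows any number of spectral parameters. It is a block Hankel version of Muir's law of extensible minors~\cite{BS}, and reduces the proof of a bilinear equation on the whole lattice to a check at one point.

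The paper is arranged as follows. In Section~\ref{sec:basic} we fix notation and attach to every bilinear expression a polynomial, its symbol. Section~\ref{sec:eq} contains the additional linear equations and the two-parameter Toda identity. In Section~\ref{sec:compl} we prove that the list is complete. Section~\ref{sec:Chr} deals with arbitrary Christoffel transforms.

\section{Bilinear identities and their symbols}\label{sec:basic}

In this Section we say precisely which identities are to be classified, and we show how to pass from an identity to one between smaller determinants.

\subsection{Basic formulas}
The moments $\nu^{(j)}_k$, $j=1,\dots,r$, $k\in\ZZ$, of the $r$ measures will be treated as independent indeterminates. Nothing is lost, because finitely many moments of positive measures on $[1,2]$ fill a set with non-empty interior. Negative $k$ can be removed from any identity by a shift. Let $\KK=\RR(x)$, and let $L_j$ be the linear functional with $L_j(z^k)=\nu^{(j)}_k$. For $\bs\in\NN_0^r$, $|\bs|=s_1+\dots+s_r$, and a Laurent polynomial $F(z)$ put
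\begin{equation*}
D_{\bs}[F]=\det\bigl(L_j(z^{a+b}F)\bigr).
\end{equation*}
The rows $(j,a)$, $0\le a<s_j$, are ordered lexicographically, and the columns are $0\le b<|\bs|$. The empty determinant is $1$, and $D_{\bs}[F]=0$ if $\bs$ has a negative entry. The moment determinants and the canonical multiple orthogonal polynomials of~\cite{Doliwa} at the time $t\in\ZZ$ are
\begin{equation*}
D_{\bs,t}=D_{\bs}[z^t],\qquad Z_{\bs,t}=Z_{\bs,t}(x)=D_{\bs}[z^t(x-z)].
\end{equation*}
Indeed, by column operations $Z_{\bs,t}$ is the determinant of the matrix $(\nu^{(j)}_{a+k})$, $t\le k\le t+|\bs|$, with the row $(1,x,\dots,x^{|\bs|})$ added at the bottom. Let $\be_j$ be the unit vectors and $\epsilon_l(\bs)=(-1)^{s_{l+1}+\dots+s_r}$. This form of $Z_{\bs,t}$ gives
\begin{gather}
Z_{\bs,t}=D_{\bs,t}\,x^{|\bs|}+\text{lower terms},\qquad Z_{\bs,t}(0)=(-1)^{|\bs|}D_{\bs,t+1},\label{eq:ends}\\
L_l(x^kZ_{\bs,t})=0\quad(t\le k<t+s_l),\qquad L_l(x^{t+s_l}Z_{\bs,t})=\epsilon_l(\bs)D_{\bs+\be_l,t},\label{eq:orth}
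\end{gather}
where $L_l$ acts on the variable $x$.

\begin{Def}
An \emph{expression of type $ZD$ and index $\bm$} is a finite formal sum
\begin{equation*}
E=\sum c(\bs,t;\bs',t')\,Z_{\bs,t}D_{\bs',t'},\qquad \bs,\bs'\in\NN_0^r,\quad \bs+\bs'=\bm,\quad c(\bs,t;\bs',t')\in\KK.
\end{equation*}
The types $DD$ and $ZZ$ are defined in the same way, with the order of the factors ignored. The \emph{time} of a term is $T=t+t'$, and its \emph{profile} is the vector $\bw$ with $w_j=|s_j-s_j'|$. We call $E$ an \emph{identity} if its value is zero. It is a \emph{universal identity} if its value remains zero when the entry $\nu^{(j)}_{a+k}$ of the row $(j,a)$ is replaced by an independent indeterminate $u^{(j)}_{a,k}$.
\end{Def}

Fixing the index is no restriction, since a term has degree $s_j+s_j'$ in the moments of the $j$th measure. The \emph{translate} $E^{(\bp)}$, $\bp\in\ZZ^r$, is obtained by replacing $(\bs,\bs')$ with $(\bs+\bp,\bs'+\bp)$ and dropping the terms with a negative entry. A \emph{time shift} adds one integer to all $t$ and $t'$.

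\begin{Rem}
The degrees of a term in the rows $(u^{(j)}_{a,k})_k$ determine its profile. Hence the part of a universal identity with a given profile is again a universal identity.
\end{Rem}

\subsection{Symbols}
Given $\bm$, take $m_j$ variables of \emph{colour} $j$ for each $j$, and list them in the order of colours. For a set $S$ of these variables let $\Delta(S)=\prod_{a<b}(z_b-z_a)$ be its Vandermonde product and $S_j$ its part of colour $j$. Put
\begin{equation*}
V(S)=\Delta(S)\prod_j\Delta(S_j),\qquad F(S)=\prod_{z\in S}F(z).
\end{equation*}
The \emph{symbol} of $D_{\bs}[F]D_{\bs'}[G]$, where $\bs+\bs'=\bm$, is
\begin{equation}\label{eq:symbol}
\sum_{S}V(S)V(S^c)F(S)G(S^c),
\end{equation}
summed over all $S$ with $|S_j|=s_j$. It is symmetric in the variables of each colour. We extend the symbol by linearity.

\begin{Lem}\label{lem:symbol}
An expression is an identity if and only if its symbol vanishes. An identity all of whose terms have profile equal to the index is universal.
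\end{Lem}
\begin{proof}
Let $L$ act as $L_j$ on every variable of colour $j$. Take the functionals out of the rows of $D_{\bs}[F]$ and symmetrize in each colour. This gives the formula of Heine type $s_1!\cdots s_r!\,D_{\bs}[F]=L(V(S)F(S))$; compare~\cite{Kuijlaars}. Hence $L$ sends~\eqref{eq:symbol} to $m_1!\cdots m_r!\,D_{\bs}[F]D_{\bs'}[G]$. As the moments are independent, $L$ is injective on Laurent polynomials symmetric in each colour. This proves the first claim, and shows also that $D_{\bs,t}\ne0$.

If the profile equals the index, each colour lies entirely in $S$ or in $S^c$. Up to a factor common to all terms, the symbol is then $\Delta(S)F(S)\Delta(S^c)G(S^c)$. This is the value of the term on the matrix $u$ whose rows are $(z^k)_k$, with a separate variable $z$ for each row. The expression is linear in each row, so this substitution sends distinct monomials to distinct monomials.
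\end{proof}

\begin{Lem}\label{lem:lower}
Let $m_j\ge2$ and put two variables of colour $j$ equal to $y$. Then the symbol of $D_{\bs}[F]D_{\bs'}[G]$ becomes $F(y)G(y)\,\Pi$ times the symbol of $D_{\bs-\be_j}[F]D_{\bs'-\be_j}[G]$, where $\Pi\neq0$ does not depend on $\bs,\bs',F,G$.
\end{Lem}
\begin{proof}
Only the sets $S$ which separate the two variables survive. Every other variable $z$ then lies together with exactly one copy of $y$. It contributes $(y-z)^2$ if its colour is $j$, and otherwise $\pm(y-z)$ with a sign fixed by its colour. We take for $\Pi$ twice the product of these factors.
\end{proof}

\begin{Cor}\label{cor:lower}
Let $E$ be an identity of type $ZD$ or $DD$ and index $\bm$, and let $E_T$ be its part of time $T$. If $\bp\in\NN_0^r$, $\bp\neq\boldsymbol{0}$ and $2\bp\le\bm$ componentwise, then $E_T^{(-\bp)}$ is an identity. It comes from the terms of $E_T$ with profile $\bw\le\bm-2\bp$.
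\end{Cor}
\begin{proof}
The factor $F(y)G(y)$ is $y^T(x-y)$ or $y^T$. One application of Lemma~\ref{lem:lower} therefore separates the times, and the Lemma can then be repeated.
\end{proof}

\begin{Com}
Restriction of symmetric polynomials to diagonals, used here and in Section~\ref{sec:Chr}, is an idea borrowed from the functional models of Stoyanovskii and Feigin~\cite{SF}.
\end{Com}

\section{Linear equations of Paszkowski type}\label{sec:eq}

In this Section we collect the equations which will form the basis. Each is written for one choice of time, and holds together with all its time shifts. Summation indices run from $1$ to $r$. We put $\sigma_{ij}=\operatorname{sgn}(j-i)$ and, for $|\bp|=|\bq|+1$,
\begin{equation*}
W^{t,t'}_{\bp,\bq}=Z_{\bp,t}D_{\bq,t'}-xZ_{\bq,t'}D_{\bp,t}+Z_{\bq,t'-1}D_{\bp,t+1}.
\end{equation*}
The following equations are proved in~\cite[Section 4]{Doliwa}; see also~\cite{ADMV}:
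\begin{gather}
W^{0,1}_{\bs+\be_j,\bs}=0,\tag{U}\label{U}\\
D_{\bs,0}D_{\bs,2}-D_{\bs,1}^2-\sum_iD_{\bs+\be_i,0}D_{\bs-\be_i,2}=0,\tag{T}\label{T}\\
Z_{\bs,1}D_{\bs,0}-Z_{\bs,0}D_{\bs,1}+\sum_iZ_{\bs-\be_i,1}D_{\bs+\be_i,0}=0,\tag{A1}\label{A1}\\
Z_{\bs,1}D_{\bs,1}-Z_{\bs,0}D_{\bs,2}+x\sum_iZ_{\bs-\be_i,2}D_{\bs+\be_i,0}=0.\tag{B1}\label{B1}
\end{gather}
Equation~\eqref{U} is a case of Sylvester's identity and is universal.

\begin{Prop}\label{prop:new}
For every $\bs\in\NN_0^r$ and $j=1,\dots,r$, with $\bn=\bs+\be_j$, we have
\begin{gather}
\begin{aligned}
&Z_{\bs,1}D_{\bs,2}-Z_{\bs,0}D_{\bs,3}-\sum_iZ_{\bs+\be_i,0}D_{\bs-\be_i,3}\\
&\quad+x^2\sum_iZ_{\bs-\be_i,3}D_{\bs+\be_i,0}+x^2\sum_{i<k}Z_{\bs-\be_i-\be_k,3}D_{\bs+\be_i+\be_k,0}=0,
\end{aligned}\tag{A2}\label{A2}\\
\begin{aligned}
&xZ_{\bs,1}D_{\bs,1}-xZ_{\bs,2}D_{\bs,0}-\sum_iZ_{\bs-\be_i,1}D_{\bs+\be_i,1}\\
&\quad+\sum_iZ_{\bs+\be_i,0}D_{\bs-\be_i,2}-x\sum_{i<k}Z_{\bs-\be_i-\be_k,2}D_{\bs+\be_i+\be_k,0}=0,
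\end{aligned}\tag{B2}\label{B2}\\
W^{0,2}_{\bn,\bs}+x\sum_i\sigma_{ij}Z_{\bs-\be_i,2}D_{\bn+\be_i,0}=0,\tag{C1}\label{C1}\\
\begin{aligned}
&W^{1,1}_{\bn,\bs}-\sum_i\sigma_{ij}W^{0,2}_{\bs+\be_i,\bn-\be_i}-xZ_{\bs-\be_j,2}D_{\bn+\be_j,0}\\
&\quad-x\sum_{i<k}\sigma_{ij}\sigma_{kj}Z_{\bn-\be_i-\be_k,2}D_{\bs+\be_i+\be_k,0}=0.
\end{aligned}\tag{C2}\label{C2}
\end{gather}
If $s_i=0$ for all $i\ne j$, then also
\begin{equation}
W^{0,3}_{\bn,\bs}-xZ_{\bs-\be_j,3}D_{\bn+\be_j,0}=0.\tag{C3}\label{C3}
\end{equation}
\end{Prop}

\begin{proof}
A polynomial $R(x)$ is zero if for some $\tau$ it has the following three properties:
\begin{equation}\label{eq:test}
\deg R\le|\bs|,\qquad R(0)=0,\qquad L_l(x^kR)=0\quad(\tau\le k<\tau+s_l,\ 1\le l\le r).
\end{equation}
Indeed, the coefficients of $R/x$ then solve a homogeneous system with determinant $D_{\bs,\tau+1}\neq0$. We apply this test to the left hand sides, with $\tau=2$ for~\eqref{C3} and $\tau=1$ otherwise.

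All terms have degree at most $|\bs|+1$, so the first two properties are read from~\eqref{eq:ends}. In~\eqref{A2} the coefficients of $x^{|\bs|+1}$ cancel in pairs, and the value at $0$ vanishes by~\eqref{T}. In~\eqref{B2} the coefficient of $x^{|\bs|+1}$ vanishes by~\eqref{T}, and the values at $0$ cancel in pairs. In the last three equations each $W$ has both properties, and so has each of the remaining terms.

By~\eqref{eq:orth} every single term satisfies the third condition for $\tau\le k<\tau+s_l-1$. It remains to consider $k=\tau+s_l-1$ with $s_l\ge1$. We use $\epsilon_l(\bs\pm\be_i)=\sigma_{il}\epsilon_l(\bs)$ for $i\neq l$, and compute $\epsilon_l(\bs)L_l(x^kR)$. For~\eqref{A2} it is
\begin{equation*}
-D_{\bs+\be_l,0}D_{\bs,3}-\sum_i\sigma_{il}D_{\bs+\be_i+\be_l,0}D_{\bs-\be_i,3}+D_{\bs,3}D_{\bs+\be_l,0}+\sum_i\sigma_{il}D_{\bs-\be_i,3}D_{\bs+\be_i+\be_l,0}=0,
\end{equation*}
and for~\eqref{B2} it is
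\begin{equation*}
D_{\bs+\be_l,1}D_{\bs,1}-D_{\bs,1}D_{\bs+\be_l,1}+\sum_i\sigma_{il}D_{\bs+\be_i+\be_l,0}D_{\bs-\be_i,2}-\sum_i\sigma_{il}D_{\bs-\be_i,2}D_{\bs+\be_i+\be_l,0}=0.
\end{equation*}
For~\eqref{C1} all terms give zero if $l=j$. If $l\ne j$ we get $(\sigma_{jl}+\sigma_{lj})D_{\bn+\be_l,0}D_{\bs,2}=0$. For~\eqref{C3} only $l=j$ occurs, and we get $D_{\bn+\be_j,0}D_{\bs,3}-D_{\bs,3}D_{\bn+\be_j,0}=0$.

For~\eqref{C2} with $l=j$ we obtain the left hand side of~\eqref{T} at the point $\bn$. Let $l\neq j$. The term $W^{1,1}_{\bn,\bs}$ gives $D_{\bs+\be_l,0}D_{\bn,2}-D_{\bs+\be_l,1}D_{\bn,1}$, and the summand $i=l$ of the first sum gives the opposite. The summand $i\ne j,l$ gives $-\sigma_{ij}\sigma_{il}D_{\bs+\be_i+\be_l,0}D_{\bn-\be_i,2}$, which is cancelled by the pair $\{i,l\}$ of the double sum. All other terms give zero.
\end{proof}

\begin{Com}
For $r=1$ equations \eqref{U}, \eqref{A1}, \eqref{B1} and \eqref{C1} are forms of the Frobenius identities. For general $r$, equation~\eqref{C1} is the counterpart of the type~I equation with the coefficients $\operatorname{sgn}(j-i)$ in~\cite[Section 2.3]{DS}. Proofs by uniqueness of the polynomials are standard in this subject~\cite{Paszkowski,ADMV}.
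\end{Com}

The quadratic Toda equation for the polynomials found in~\cite{Doliwa} is~\eqref{T} with $Z$ in place of $D$. It is the case $y=x$ of the following identity.

\begin{Prop}\label{prop:xy}
For independent $x$ and $y$ we have
\begin{multline*}
yZ_{\bs,0}(x)Z_{\bs,2}(y)+xZ_{\bs,2}(x)Z_{\bs,0}(y)-(x+y)Z_{\bs,1}(x)Z_{\bs,1}(y)\\
=\sum_i\Bigl(yZ_{\bs+\be_i,0}(x)Z_{\bs-\be_i,2}(y)+xZ_{\bs-\be_i,2}(x)Z_{\bs+\be_i,0}(y)\Bigr).
\end{multline*}
\end{Prop}
\begin{proof}
Apply the test~\eqref{eq:test} with $\tau=1$ to the difference of the two sides, as a polynomial in $x$. Its coefficient of $x^{|\bs|+1}$ is minus the left hand side of~\eqref{B1} at $y$. Its value at $x=0$ is $(-1)^{|\bs|}y$ times a time shift of the left hand side of~\eqref{A1} at $y$. The conditions with $k<s_l$ hold term by term. For $k=s_l$ we get $-\epsilon_l(\bs)$ times the left hand side of~\eqref{C1} at $y$, with $j=l$.
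\end{proof}

\section{Completeness of the list}\label{sec:compl}

In this Section we analyse an identity one profile at a time. Corollary~\ref{cor:lower} turns its part of minimal profile into an identity between small determinants. We first show that, apart from the smallest profiles, this step can be reversed.

\subsection{Translates of universal identities}

\begin{Prop}\label{prop:raise}
Let $E$ be a universal identity of index $\bw$, all of whose terms have profile $\bw$ and time $T$. Assume that $E$ is of type $DD$ with $|\bw|\ge1$, or of type $ZD$ with $|\bw|\ge2$. Then $E^{(\bp)}$ is a universal identity for every $\bp\in\NN_0^r$.
\end{Prop}

\begin{proof}
We regard $x^tZ_{\bs,t}$ as a minor of the matrix $u$ with the additional last row $(x^k)_k$. Put $N=|\bw|$ for type $DD$ and $N=|\bw|+1$ for type $ZD$. Every term is a multiple of a product of two minors on complementary subsets of $N$ rows. Their columns are intervals $A=[t,b)$ and $B=[t',b')$ of integers, with $t+t'=T$ and $b+b'=T+N$. Define the \emph{class} of the term to be the pair $\alpha=\min(t,t')$, $\beta=\min(b,b')$, and put
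\begin{equation*}
I=[\alpha,\beta),\qquad J=[T-\alpha,\,T+N-\beta).
\end{equation*}
The multiset $M=A+B=I+J$ determines the class. Indeed,
\begin{equation*}
(1-\zeta)\sum_{k\in M}\zeta^k=\zeta^\alpha+\zeta^{T-\alpha}-\zeta^\beta-\zeta^{T+N-\beta}\neq0,
\end{equation*}
and a surviving positive term gives $\alpha$, while a negative one gives $\beta$. There are three possibilities:
\begin{itemize}
\item $\beta>T-\alpha$, and then $A\cap B=I\cap J\neq\emptyset$;
\item $\beta=T-\alpha$, and then $\{A,B\}$ is $\{I,J\}$ or $\{I\cup J,\emptyset\}$;
\item $\beta<T-\alpha$, and then $\{A,B\}=\{I,J\}$.
\end{itemize}

\emph{Step 1. The part of $E$ of each class vanishes on every matrix with $N$ rows.} For type $DD$ this follows by rescaling the columns. For type $ZD$, where $N\geq3$, let $R(v)$ be the part of a given class with the last row replaced by an arbitrary row $v$. It is linear in $v$. Call the class \emph{active} if $R\ne0$. We have to show that there is no active class.

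Let $R_k$ be the value of $R$ on the $k$th unit row. It vanishes unless $k\in M$, and its monomials use the multiset of columns $M-k$. The sum of all $x^kR_k$ over all classes is zero. Call $k\in M$ \emph{isolated} if $M-k\ne M'-k'$ for every other active class $M'$ and every $k'\in M'$. Then $R_k=0$ for isolated $k$. We use two invariance properties.
\begin{enumerate}
\item[(i)] If $k\in I\cap J$ and $R_k=0$, then $R=0$. Indeed, adding multiples of the $k$th column to other columns changes none of the minors, and turns the $k$th unit row into any row with $v_k=1$.
\item[(ii)] If $I\cap J=\emptyset$ and $R_k=0$ for one $k\in I$, then $R_k=0$ for all $k\in I$, and likewise for $J$. Indeed, interchanging two columns of $I$ changes the sign of every term.
\end{enumerate}

Suppose first that $I$ or $J$ is empty. Then $M=[i,i+N)$ for some $i$, and $T-i\le i$ or $T-i\ge i+N$. We claim that $k=i+1$ is isolated. Otherwise some other class $M'=M-k+k'$ contains $i$ and $i+2$ but not $i+1$. Then $T-\alpha'=i+2$ and $\alpha'\in\{i-1,i\}$. Hence $T-i\in\{i+1,i+2\}$, which is impossible for $N\ge3$. By (ii) the class is not active.

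Thus in every active class $I$ and $J$ are non-empty, $\min M=\alpha$ and $\max M=T+N-\beta-1$. Choose an active class with the least $\alpha+\beta$, and suppose that $M-k=M'-k'$ with $M'$ active. If $\alpha\in M-k$ then $\alpha'\le\alpha$. If $\max M\in M-k$ then $\beta'\le\beta$. The two inequalities together force $M'=M$.

If $I\cap J\ne\emptyset$, any $k\in I\cap J$ is therefore isolated, and $R=0$ by (i). Let $I\cap J=\emptyset$. For $k=\max I$ we have $\beta'\le\beta$. We also have $\alpha'\le\alpha$: this is clear if $|I|\ge2$, and if $|I|=1$ then $\alpha'\le\beta'-1\le\beta-1=\alpha$. For $k=\min J$ we have $\alpha'\le\alpha$. We also have $\beta'\le\beta$: this is clear if $|J|\ge2$, and if $|J|=1$ then $\beta'\le\alpha'+N-1\le\alpha+N-1=\beta$. So both points are isolated, and $R=0$ by (ii). This contradiction completes the step.

\emph{Step 2. Translation of one class.} If $\beta<T-\alpha$, a term is determined by the set of rows attached to $I$. Different terms then have no monomial in common, so all their coefficients vanish.

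Let $\beta\ge T-\alpha$. Insert $p_j$ new rows at the top of the $j$th block for each $j$, and $|\bp|$ new columns just before the column $T-\alpha$. Since $t,t'\le T-\alpha\le b,b'$, adjoining the new rows and columns to both minors gives the intervals $[t,b+|\bp|)$ and $[t',b'+|\bp|)$. These are the minors of the translated term. Moving the new rows and columns to the front multiplies the product by
\begin{equation*}
(-1)^{\sum_{i<j}w_ip_j+|\bp|(T-2\alpha)},
\end{equation*}
which is the same for all terms of the class. Each enlarged minor is now the determinant of the new block times the corresponding old minor of its Schur complement; this is Muir's law~\cite{BS}. By Step~1 applied to the Schur complement, the translated part vanishes on every matrix. For type $ZD$ we finally take the last row to be $(x^k)_k$.
\end{proof}

\subsection{The classification}
The assumption $|\bm|\ge4$ below removes only finitely many indices, at which the moment determinants have order at most three.

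\begin{Th}\label{th:main}
Let $r\ge1$ and $|\bm|\ge4$. The $\KK$-space of identities of type $ZD$ and index $\bm$, taken modulo universal identities, has a basis formed by all time shifts of the following equations:
\begin{enumerate}
\item[(a)] \eqref{A1}, \eqref{A2}, \eqref{B1} and \eqref{B2}, if $\bm=2\bs$;
\item[(b)] \eqref{C1} and \eqref{C2}, if $\bm=2\bs+\be_j$ and $s_i>0$ for some $i\ne j$;
\item[(c)] \eqref{C1}, \eqref{C2} and \eqref{C3}, if $\bm=2\bs+\be_j$ and $s_i=0$ for all $i\neq j$.
\end{enumerate}
If $\bm$ has at least two odd entries, then every identity of type $ZD$ and index $\bm$ is universal.
\end{Th}

\begin{proof}
Let $E$ be an identity. Every profile is congruent to $\bm$ modulo $2$. So a profile with $|\bw|\le1$ occurs only in the cases (a)--(c), where it is $\boldsymbol{0}$ or $\be_j$. We first remove the terms with this profile, separately for each time $T$. In these cases $|\bs|\ge2$, so Corollary~\ref{cor:lower} applies to all the translates used below. We write $\xi=z_1+z_2$ and $\eta=z_1z_2$.

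\emph{Case (a).} Let $c_t$ be the coefficient of $Z_{\bs,t}D_{\bs,T-t}$. Choose $j$ with $s_j\ge1$ and translate $E_T$ to the index $2\be_j$. The vanishing of the symbol reads
\begin{equation}\label{eq:a}
\sum_tc_t\bigl(z_1^t(x-z_1)z_2^{T-t}+z_2^t(x-z_2)z_1^{T-t}\bigr)+(z_1-z_2)^2\,\Theta=0.
\end{equation}
Here $\Theta$ comes from the profile $2\be_j$. It is a combination of the functions $\eta^\tau$ and $\eta^\tau(x^2-x\xi+\eta)$, hence of the monomials $\eta^\tau$ and $\xi\eta^\tau$. There is one such monomial in each degree in $z_1,z_2$. By~\eqref{eq:a} only the degrees $T-2$ and $T-1$ occur in $\Theta$, so $\Theta$ lies in a space of dimension two.

Moreover $\Theta$ determines the sequence $(c_t)$. Indeed, for $\Theta=0$ the components of degrees $T$ and $T+1$ give $c_t+c_{T-t}=0$ and $c_t+c_{T-1-t}=0$. The sequence is then constant, and so it is zero.

Thus the possible sequences $(c_t)$ form a space of dimension at most two. Two independent ones are supplied by time shifts of \eqref{A1} and \eqref{A2} if $T$ is odd, and of \eqref{B1} and \eqref{B2} if $T$ is even. Subtracting them we remove the profile $\boldsymbol{0}$.

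\emph{Cases (b) and (c).} Put $\bn=\bs+\be_j$. Let $q_t$ and $q'_t$ be the coefficients of $Z_{\bn,t}D_{\bs,T-t}$ and $Z_{\bs,T-t}D_{\bn,t}$. Translation to the index $\be_j$ gives $\sum_t\bigl(q_tz^t(x-z)+q'_tz^t\bigr)=0$, that is, $q_t'=q_{t-1}-xq_t$. So the part of $E_T$ of profile $\be_j$ is
\begin{equation}\label{eq:q}
\sum_tq_tW^{t,t'}_{\bn,\bs},\qquad t'=T-t.
\end{equation}
We next translate to an index with three variables. Expanding the three terms of $W^{t,t'}$, we find that a splitting $S=\{z,z'\}$, $S^c=\{z''\}$ contributes to its symbol
\begin{equation}\label{eq:W}
x\,V(S)\,(zz')^t(z'')^{t'-1}(z''-z)(z''-z').
\end{equation}

In case (b) we use the index $\be_j+2\be_i$, where $i\neq j$ and $s_i>0$. Let $y$ have colour $j$, let $z_1,z_2$ have colour $i$, and put
\begin{equation*}
\pi=(y-z_1)(y-z_2)=y^2-y\xi+\eta,\qquad
\chi_t=\frac{z_1^tz_2^{t'-1}-z_2^tz_1^{t'-1}}{z_1-z_2}.
\end{equation*}
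By~\eqref{eq:W}, the symbol divided by $(z_1-z_2)^2$ gives the equation
\begin{equation}\label{eq:b}
\sigma_{ij}x\pi\sum_tq_ty^t\chi_t+\pi\sum_\tau(y\eta)^\tau\bigl(b_\tau+c_\tau(x-y)(x^2-x\xi+\eta)\bigr)+\Xi=0.
\end{equation}
The second sum comes from the terms with $\{\bs,\bs'\}=\{\be_j+2\be_i,\boldsymbol{0}\}$. The function $\Xi$ comes from those with $\{\bs,\bs'\}=\{\be_j,2\be_i\}$.

Regard~\eqref{eq:b} as a polynomial in $\xi$ over $\KK(y,\eta)$. Then $\Xi$ has degree at most one and is divisible by $\pi$, so $\Xi/\pi$ does not depend on $\xi$. Hence neither does
\begin{equation*}
\sigma_{ij}\sum_tq_ty^t\chi_t-\xi(x-y)\sum_\tau c_\tau(y\eta)^\tau.
\end{equation*}
We have $\chi_t=0$ for $t'-t=1$. Otherwise $\chi_t$ has degree $|t'-t-1|-1$ in $\xi$, and its leading coefficient does not involve $y$. Different $t$ carry different powers of $y$, so $q_t=0$ whenever this degree is at least two. Degree one occurs only for $T=2\tau+3$ and $t\in\{\tau,\tau+2\}$. The coefficient of $\xi\eta^\tau$ then gives
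\begin{equation*}
\sigma_{ij}(q_{\tau+2}y^{\tau+2}-q_\tau y^\tau)=c_\tau y^\tau(x-y).
\end{equation*}
The coefficient of $y^{\tau+1}$ shows that $c_\tau=0$, whence $q_\tau=q_{\tau+2}=0$. Thus $q_t=0$ unless $t'-t\in\{0,1,2\}$.

In case (c) we use the index $3\be_j$. Write $\langle k_1,k_2,k_3\rangle=\det(z_a^{k_b})_{a,b=1,2,3}$. By~\eqref{eq:W}, the symbol divided by the Vandermonde product gives
\begin{multline*}
x\sum_tq_t\langle t,t+1,t'-1\rangle+\sum_\tau b_\tau\langle\tau,\tau+1,\tau+2\rangle\\
+\sum_\tau c_\tau\bigl(x\langle\tau,\tau+2,\tau+3\rangle-x^2\langle\tau,\tau+1,\tau+3\rangle\bigr)=0.
\end{multline*}
Here $c_\tau$ is the coefficient of $Z_{3\be_j,\tau}D_{\boldsymbol{0},T-\tau}$, and all alternants with consecutive exponents which come from the profile $3\be_j$ are collected in the second sum. Alternants with different sets of three distinct exponents are linearly independent. If $c_\tau\ne0$, both of its alternants must occur in the first sum. One requires $T=2\tau+3$ and the other $T=2\tau+4$, so all $c_\tau$ vanish. The alternants of the first sum have distinct degrees $T+t$. Therefore $q_t=0$ unless its alternant is zero or has consecutive exponents, that is, unless $t'-t\in\{0,1,2,3\}$.

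The terms of~\eqref{eq:q} with $t'-t=0,1,2,3$ are the parts of profile $\be_j$ of time shifts of \eqref{C2}, \eqref{U}, \eqref{C1} and \eqref{C3}, respectively. In both cases we can therefore remove the profile $\be_j$.

\emph{The remaining profiles.} We may now assume that all profiles in $E$ have $|\bw|\ge2$. Choose one of them, $\bw$, which is minimal in the componentwise order. If $\bw=\bm$, it is the only profile, and $E$ is universal by Lemma~\ref{lem:symbol}. Otherwise put $\bp=(\bm-\bw)/2$. By Corollary~\ref{cor:lower} each $E_T^{(-\bp)}$ is an identity, and by minimality it comes from the terms of profile $\bw$ alone. It is universal by Lemma~\ref{lem:symbol}. By Proposition~\ref{prop:raise} the part of $E_T$ of profile $\bw$ is universal too. We subtract these parts and use induction on the number of profiles. This proves that the listed equations span, and also the last claim of the Theorem.

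\emph{Independence.} Suppose that a combination of time shifts of the listed equations is universal. Then its part of profile $\boldsymbol{0}$ or $\be_j$ is a universal identity by itself. It is enough to show that this part has zero coefficients. In case (a) we obtain~\eqref{eq:a} with $\Theta=0$, so all $c_t$ vanish. In case (b) only the first sum of~\eqref{eq:b} is present, so $q_t=0$ for $t'-t\ne1$. In case (c) the row $(j,0)$ is common to both factors of each term of this part. By universality we may fill it with the moments of an additional measure, and fill the row $(j,a)$, $a\geq 1$, with $\nu^{(j)}_{a-1+k}$. This reduces the question to case (b). Since $t'-t=1$ does not occur in the part of profile $\be_j$ of any listed equation, the proof is complete.
\end{proof}

\begin{Cor}
For $r=1$, $m\ge4$ and any $T$, the identities of type $ZD$ with index $m$ and time $T$ form a space of dimension two. A basis is given by time shifts of \eqref{A1}, \eqref{A2} or of \eqref{B1}, \eqref{B2} if $m$ is even, and of \eqref{U}, \eqref{C3} or of \eqref{C1}, \eqref{C2} if $m$ is odd.
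\end{Cor}
\begin{proof}
We have to find the universal identities. By the proof above there are none of profile $0$, and those of profile $1$ are multiples of time shifts of~\eqref{U}. One of profile $w\ge2$, translated to the index $w$, gives
\begin{equation*}
\sum_t(z_1\cdots z_w)^t\Bigl(b_t+c_t\prod_a(x-z_a)\Bigr)=0.
\end{equation*}
The coefficient of $z_1(z_1\cdots z_w)^t$ shows that $c_t=0$, and then $b_t=0$.
\end{proof}

The same tools give the quadratic equations, for which there is nothing to add to the list of~\cite{Doliwa}.

\begin{Prop}\label{prop:DD}
Let $|\bm|\ge4$. If $\bm=2\bs$, every identity of type $DD$ and index $\bm$ is the sum of a universal identity and a combination of time shifts of~\eqref{T}. For all other $\bm$ it is universal. The same holds for type $ZZ$, with $Z$ in place of $D$ in~\eqref{T}.
\end{Prop}
\begin{proof}
For $\bm=2\bs$, translation of $E_T$ to an index $2\be_j$ gives
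\begin{equation*}
\sum_{t\le T/2}c_t(z_1^tz_2^{T-t}+z_1^{T-t}z_2^t)+(z_1-z_2)^2\sum_\tau b_\tau(z_1z_2)^\tau=0.
\end{equation*}
By comparing degrees, $b_\tau=0$ unless $T=2\tau+2$. So the part of profile $\boldsymbol{0}$ is zero for odd $T$, and is proportional to that of a time shift of~\eqref{T} for even $T$. The non-zero profiles are removed as in the proof of Theorem~\ref{th:main}, since for type $DD$ Proposition~\ref{prop:raise} needs only $|\bw|\ge1$.

The substitutions $\nu^{(j)}_k\mapsto x\nu^{(j)}_k-\nu^{(j)}_{k+1}$ and $u^{(j)}_{a,k}\mapsto xu^{(j)}_{a,k}-u^{(j)}_{a,k+1}$ are injective on polynomials over $\KK$, and they send $D_{\bs,t}$ to $Z_{\bs,t}$. This gives the statement for type $ZZ$.
\end{proof}

\section{Arbitrary Christoffel transforms}\label{sec:Chr}

In this Section $\KK$ is any field containing $\RR$, for instance a field of rational functions of several spectral parameters. The determinants $D_{\bs}[F]$ with polynomial $F$ belong to the Christoffel transforms of the measures. Rational $F$ reduce to this case when a common denominator is absorbed into the measures. Translates are defined as before, with $F$ and $G$ unchanged. Muir's law does not apply to identities which use the Hankel structure, but the following statement replaces it.

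\begin{Th}\label{th:ext}
Let $H\in\KK[z]$ have degree $h\geq 0$. Let $E$ be a finite $\KK$-linear combination of products $D_{\bs}[F]D_{\bs'}[G]$, where $\bs+\bs'=\bm$ and $F,G$ are polynomials with $FG=H$. Assume that in every term
\begin{equation*}
s_j\ge\lfloor h/2\rfloor,\qquad s_j'\ge\lfloor h/2\rfloor,\qquad j=1,\dots,r.
\end{equation*}
If $E$ is an identity, then $E^{(\bp)}$ is an identity for every $\bp\in\ZZ^r$.
\end{Th}

\begin{proof}
By Lemma~\ref{lem:lower} the claim holds for $\bp\le\boldsymbol{0}$. Also $E^{(\bp)}$ has no terms if some $p_j<-m_j$. So if the claim is false, it fails for a componentwise minimal $\bp$, and $p_j\ge1$ for some $j$. From now on $\bm,\bs,\bs'$ refer to $E^{(\bp)}$, and $\Phi$ is its symbol. In every term $s_j>h/2$ and $s_j'>h/2$.

All $E^{(\bp-\be_i)}$ are identities. By Lemma~\ref{lem:lower}, $\Phi$ vanishes when two variables of one colour coincide. Being symmetric in them, it is divisible by the square of their difference.

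Now put one variable of colour $j$ and one of a colour $i\ne j$ equal to $y$. Only the splittings which separate them survive in~\eqref{eq:symbol}, and each contains the factor $F(y)G(y)=H(y)$. So $\Phi$ becomes $H(y)\Psi$ with a polynomial $\Psi$. Counting the factors of $V(S)V(S^c)$ we get
\begin{equation*}
\deg_y\Psi\le|\bm|-4+\max(s_i+s_j',\,s_i'+s_j)<|\bm|+m_i+m_j-4.
\end{equation*}
The maximum is taken over all terms, and the inequality is strict because $s_j,s_j'\ge1$.

On the other hand, $\Psi$ has a double zero at every other variable of colour $i$ or $j$. It also vanishes at every variable of a third colour, because in each splitting that variable lies together with a copy of $y$. The number of these zeros is
\begin{equation*}
2(m_i-1)+2(m_j-1)+|\bm|-m_i-m_j=|\bm|+m_i+m_j-4.
\end{equation*}
Hence $\Psi=0$.

Consider $\Phi$ as a polynomial in one variable of colour $j$. We have shown that it has double zeros at the other variables of that colour, and zeros at all the remaining variables. This makes $|\bm|+m_j-2$ zeros. Its degree is at most
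\begin{equation*}
\max(|\bs|+s_j,\,|\bs'|+s_j')-2+h<|\bm|+m_j-2,
\end{equation*}
because $|\bs'|+s_j'\ge2s_j'>h$ and $|\bs|+s_j\ge2s_j>h$. Therefore $\Phi=0$, which contradicts the choice of $\bp$.
\end{proof}

\begin{Cor}
Fix a finite set of products as in Theorem~\ref{th:ext}. The space of linear relations between their translates is the same at all lattice points where the bounds of the Theorem hold. It is the space of relations valid on the whole lattice.
\end{Cor}

\begin{Rem}
The threshold depends only on $\deg H$, and not on the number of measures or on the zeros of $H$. For $h=2$ it cannot be lowered, since $D_{\bs,0}D_{\bs,2}=D_{\bs,1}^2$ holds at $\bs=\boldsymbol{0}$ but not in general. The bound is needed for every $j$. Indeed, \eqref{C3} holds for arbitrarily large $s_j$, but by the proof of Theorem~\ref{th:main} it fails when $|\bs|\ge2$ and another $s_i$ is positive.
\end{Rem}

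\section{Final remarks}

We have determined all linear problems of the multidimensional discrete-time Toda system which are bilinear in the canonical polynomials and the moment determinants and which use the Hankel structure. Independence in Theorem~\ref{th:main} means linear independence over $\RR(x)$. The additional equations hold for the same polynomials as the known ones, and so they impose no further constraint on them.

The classification has definite limits. It leaves out the indices with $|\bm|\le3$, and the auxiliary determinants of~\cite{Doliwa} whose columns are not consecutive. For two or more spectral parameters, Theorem~\ref{th:ext} decides any given equation by a finite computation, and Proposition~\ref{prop:xy} provides an example. We do not have an explicit basis in that generality.

\end{document}
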